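# Interventions and Counterfactuals for Extremes: a Complete Identification Criterion Based on Exponent Measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** An extremal structural causal model (eSCM) describes how one large shock spreads through a directed graph, and its law is an exponent measure. We determine exactly which interventional and counterfactual laws can be computed from this measure. The acyclic graph is arbitrary, and the mechanisms are nonparametric with positive densities. Two kinds of hidden confounders are allowed: heavy-tailed shocks that hit several nodes, and ordinary variables that modulate the propagation. The criterion is necessary and sufficient, can be checked in polynomial time, and gives a formula whenever one exists. It differs from the classical criterion, because homogeneity supplies an inference rule that the do-calculus lacks. This rule can identify effects along confounded edges, and we prove that no further rule is missing. The classical hedge criterion is a special case.

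## 1. Introduction

A causal model is mainly used to predict what an action will do, and to say what would have happened without it. In a structural causal model (SCM) on a directed acyclic graph (DAG),
$$X_v=f_v(\mathbf X_{\mathrm{pa}(v)},e_v),\qquad v\in V,$$
both questions are answered by modifying some of the equations [19]. When the $f_v$ are unknown and hidden confounders make the $e_v$ dependent, one must first decide whether the law of $\mathbf X$ determines the answer. This identification problem has been solved for interventions [23, 21, 11], for data from several experiments [15, 13], and for counterfactuals [22, 6].

The same questions arise for floods and financial losses, where only the tail is of interest. Causal analysis of extremes began with max-linear [9] and sum-linear [10] models and has concentrated on learning the graph; see [20, 4] for recent results. Hidden confounding has been studied within these two families [18, 14, 16] and through extreme values of proxy variables [3]. Engelke, Gnecco and Röttger [7] and Bai, Fang and Wang [1] formulate nonparametric causal models directly in the tail limit, where the structural functions are homogeneous and the observed law is an exponent measure. Both papers define interventions, and [1] leaves a general theory of interventions and counterfactuals open.

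In this work we solve the identification problem for such models under a positivity assumption, with hidden confounding allowed. Theorem 3.4 gives three conditions that together are necessary and sufficient for an interventional or counterfactual law to be a function of the exponent measure. To our knowledge, no such criterion was available, even for a single shock.

The classical theory does not give the right answer. It declares the effect along a confounded edge unidentifiable, whereas for extremes such an effect can have an explicit formula (Example 1). The reason is that a group of nodes can be rescaled together without altering the mechanisms inside the group. The main task is to prove that this one extra operation exhausts the information in homogeneity. The classical counterexamples cannot be used, since a homogeneous mechanism sees only ratios of its inputs.

Several ingredients come from earlier work:

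- The factorization over districts is due to Tian and Pearl [23], and our obstructions generalize the hedges of [21].
- Our first two conditions are scale-invariant versions of the consistency conditions in [22, 6]. Shocks play the role of the experiments in [15, 13], in line with the view of extremes as natural experiments [10].
- Our counterexamples borrow the use of a spanning tree of confounders from the parity construction of [21]. Related product perturbations appear in [8].

Other restrictions on mechanisms are known to enlarge the set of identifiable effects [24, 5], and homogeneity has long been used for identification in econometrics [17]. What is new here is the rescaling rule, the resulting criterion, and the Fourier construction that proves it complete.

Section 2 introduces the models and the queries. Section 3 states the criterion, with consequences and examples, and Section 4 summarizes. The Appendix contains the proofs.

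## 2. Extremal structural causal models with hidden confounding

We write $\mathrm{pa}(v)$, $\mathrm{an}(v)$ and $\mathrm{de}(v)$ for the parents, ancestors and descendants of $v$, and put $\mathrm{De}(v)=\mathrm{de}(v)\cup\{v\}$. A vector is *constant* if all its entries are equal. The tail index $\alpha>0$ is fixed.

### 2.1. Background on exponent measures and eSCMs

A nonnegative random vector $\mathbf X$ has exponent measure $\Lambda$ if $t\,\mathsf P(t^{-1/\alpha}\mathbf X\in\cdot)\to\Lambda$ vaguely on $[0,\infty)^V\setminus\{\mathbf 0\}$. In [1], $\Lambda$ is the law of the solution of
$$Y_v=a_v\eta_v+h_v(\mathbf Y_{\mathrm{pa}(v)},\theta_v),\qquad v\in V. \tag{1}$$
The *activation variables* $\eta_v$ are governed by an infinite measure $\mu$, under which exactly one of them is nonzero and $\mu(\eta_v>x)=x^{-\alpha}$. The *randomizers* $\theta_v$ are independent uniform variables. They are independent of the activations, in the sense that the joint law is a product measure. Each $h_v$ is measurable, and homogeneous of degree one in its first argument.

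### 2.2. The formulation of confounded eSCMs

We let an activation hit several nodes, and we let randomizers be shared.

**Definition 2.1.** A *diagram* consists of the following.

1. A finite DAG on $S\cup V$ whose roots are exactly the elements of $S$. These are the *shocks*, and $V$ is the set of recorded nodes. The *active sets* $A_s=\mathrm{de}(s)$, $s\in S$, are nonempty and distinct.
2. For each $s\in S$, an *entry node* $o(s)\in A_s$ with no parent in $A_s$.
3. A family $\mathcal B$ of subsets of $S\cup\mathcal M$. Here $\mathcal M$ is the set of *mechanisms*: the pairs $m=(v,P)$ with $v\in V$ and $\emptyset\ne P\subset\mathrm{pa}(v)$, other than the pairs $(o(s),\{s\})$.

The mechanism $m=(v,P)$ is the response of its *head* $v$ when exactly the parents in $P$ are extreme. Put $F_m=P\cup\{v\}$.

**Definition 2.2.** Take activation variables $(\eta_s)_{s\in S}$ and independent uniform randomizers $(\theta_v)_{v\in V}$ and $U=(U_B)_{B\in\mathcal B}$. A *confounded eSCM* sets $Y_s=a_s(U)\eta_s$ for $s\in S$. For $v\in V$, with $P=\{u\in\mathrm{pa}(v):Y_u>0\}$, it sets
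$$Y_v=\begin{cases}0,&P=\emptyset,\\ Y_s,&(v,P)=(o(s),\{s\}),\\ h_m(\mathbf Y_P,U,\theta_v),&(v,P)=m\in\mathcal M.\end{cases}$$
The functions $a_s$ and $h_m$ are measurable and positive, and $h_m$ is homogeneous of degree one in $\mathbf Y_P$. The function $a_s$ uses only the $U_B$ with $s\in B$, and $h_m$ only those with $m\in B$. The law $\Lambda$ of $\mathbf Y_V$ must satisfy $\Lambda(y_v>1)<\infty$ for all $v$.

A shock with several children is a heavy-tailed hidden confounder, such as rainfall. A variable $U_B$ is an ordinary hidden confounder, such as soil moisture. Its influence survives in the tail because it changes the factor by which an extreme is transmitted.

Distinct active sets and entry nodes can be arranged by enlarging the diagram. Shocks with the same active set are merged, and a shared randomizer selects one of them. A shock is measured by the value it produces at its entry node, and the conversion factor becomes a shared randomizer.

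**Assumption 1 (Positivity).** For every $m=(v,P)$, every value of $U$ and every $x\in\mathbb R^P$, the variable $\log h_m(e^x,U,\theta_v)$ has a density $z\mapsto k_m((x,z)\mid U)$. The function $k_m$ is measurable, bounded, strictly positive, and continuous in $(x,z)\in\mathbb R^{F_m}$.

From now on the diagram is fixed, and a *model* is a confounded eSCM satisfying Assumption 1. By homogeneity, $k_m(\delta\mid U)$ does not change when a constant vector is added to $\delta$.

**Remark 1 (Relation to [1] and [7]).** With one shock per node and $\mathcal B=\emptyset$, we obtain (1) with nonzero activations and nonzero parent effects, as in Section 3 of [1]. With a single shock we obtain the setting of [7]. Assumption 1 holds for Hüsler–Reiss mechanisms and for max-linear mechanisms with log-normal propagating noise. It excludes noiseless mechanisms. As in (1), no relation is imposed between $h_{(v,P)}$ and $h_{(v,P')}$ for $P\ne P'$.

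### 2.3. Basic properties of the law

The shock $s$ brings into play the set
$$M_s=\{s\}\cup\big\{\big(v,\ \mathrm{pa}(v)\cap(A_s\cup\{s\})\big):v\in A_s\setminus\{o(s)\}\big\}.$$
We treat $k_s=a_s(U)^\alpha$ as a factor with no argument $\delta_s$. For $C\subset S\cup\mathcal M$ containing at most one shock, define
$$Q_C(\delta)=\mathsf E\prod_{m\in C}k_m(\delta_m\mid U),\qquad \delta_m\in\mathbb R^{F_m}.$$
Extend each $w\in\mathbb R^V$ to the shocks by $w_s=w_{o(s)}$, and let $w_m$ be its restriction to $F_m$. Put $q_C(w)=Q_C((w_m)_m)$.

Two elements of $S\cup\mathcal M$ are *adjacent* if some $B\in\mathcal B$ contains both. The word *connected* always refers to this adjacency. The connected components of a set are its *districts*.

**Proposition 2.3.** The function $Q_C$ is positive and continuous, and it is the product of the $Q_D$ over the districts $D$ of $C$. The measure $\Lambda$ is carried by the disjoint faces $\{y:y_v>0\iff v\in A_s\}$, $s\in S$. On the face of $s$, in the coordinates $w=\log y$, it has density
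$$\alpha e^{-\alpha w_{o(s)}}q_{M_s}(w).$$

Knowing $\Lambda$ is therefore the same as knowing all the functions $q_{M_s}$.

### 2.4. Interventions and counterfactuals

Let $\star$ denote an external shock with $Y_\star=\eta_\star$ and $k_\star=1$. It corresponds to the intervention node of [1].

**Definition 2.4.** An *experiment* has a *driver* $\sigma\in S\cup\{\star\}$ and finitely many *steps* $i=1,\dots,n$. On $\{\eta_\sigma>0\}$ put $Z_0=Y_\sigma$. Step $i$ has a mechanism $m(i)=(v(i),P(i))$ and computes
$$Z_i=h_{m(i)}\big((c_{iu}Z_{j(i,u)})_{u\in P(i)},\,U,\,\theta_{v(i)}\big).$$
The constants $c_{iu}>0$ are known, and $j(i,u)<i$ is either $0$ or a step with head $u$.

The *outcome* is a nonzero vector, each coordinate of which is either $0$ or a known positive multiple of some $Z_i$. Steps that do not feed the outcome, directly or indirectly, are discarded.

A *query* is a finite sum of $\mu$-laws of outcomes with values in the same space. It is *identified* if it takes the same value in any two models with the same $\Lambda$.

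This definition covers the usual causal questions.

- *Atomic interventions.* For $\mathrm{do}(\mathbf Y_I=\boldsymbol\xi)$ in the sense of [1], take the driver $\star$, feed $\xi_xZ_0$ wherever $x\in I$ is an input, and include $Z_0$ in the outcome. By homogeneity, the query is equivalent to the conditional law given $Z_0=1$.
- *Mitigation.* Let $\mathbf Y^{x,c}$ solve the system in which the right side of the equation for $x$ is multiplied by $c\ge0$. Its exponent measure is a query with at most one experiment per shock.
- *Counterfactuals.* Running both systems in each experiment gives the joint law of $(\mathbf Y,\mathbf Y^{x,c})$. This law yields the probability $\mu(Y_v^{x,c}\le1\mid Y_v>1)$ that mitigation would have prevented an observed extreme. Nested and path-specific counterfactuals are obtained in the same way.

## 3. Identification from the exponent measure

### 3.1. The rescaling rule

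A mechanism $m$ *links* any two nodes of $F_m$. For this purpose a shock is read as its entry node.

**Definition 3.1.** Let $C\subset M_s$. A mechanism $m=(v,P)\in C$ is *tied in $C$* if a chain of links provided by $C\setminus\{m\}$ joins $v$ to an element of $P$. Otherwise it is *loose in $C$*.

**Proposition 3.2.** Let $C\subset M_s$.

(a) The function $q_C$ determines $q_D$ for each district $D$ of $C$.

(b) Let $m=(v,P)$ be loose in $C$. Let $t\in\{0,1\}^V$ indicate $v$ and the nodes joined to $v$ by links from $C\setminus\{m\}$. Then
$$q_{C\setminus\{m\}}(w)=\int_{\mathbb R}q_C(w+at)\,da. \tag{2}$$

Part (a) is the factorization of [23]. When $v$ has no child among the heads in $C$, formula (2) is ordinary marginalization. In all other cases it relies on homogeneity: the mechanism of $v$ is removed although those of its children are kept.

**Definition 3.3.** Let $D\subset M_s$ be connected. A *knot for $D$ in $M_s$* is a connected set $C$ with $D\subsetneq C\subset M_s$ such that every mechanism in $C\setminus D$ is tied in $C$.

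Nothing is required of the shock, so $D\cup\{s\}$ is a knot whenever $s\notin D$ is adjacent to $D$. This reflects selection bias in the sense of [2], since extremes favor the values of $U$ for which $a_s(U)$ is large.

**Algorithm 1 (Search for a knot).** The input is a connected set $D\subset M_s$.

1. Set $C\leftarrow M_s$.
2. Replace $C$ by its district containing $D$.
3. If a mechanism in $C\setminus D$ is loose in $C$, delete it and go to step 2.
4. Return $C$.

The output is either $D$ or a knot. A mechanism that is tied in a set is tied in every larger set, so no element of a knot is ever removed. Hence the algorithm returns $D$ exactly when there is no knot.

### 3.2. The identification criterion

Fix an experiment and give each of its heads $v$ a real variable $r_v$. Define affine functions of $r$ by $\ell_0=0$ and
$$\ell_i(r)=r_{v(i)}+\frac1{|P(i)|}\sum_{u\in P(i)}\big(\ell_{j(i,u)}(r)+\log c_{iu}\big).$$
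Let $\delta_i(r)\in\mathbb R^{F_{m(i)}}$ have the entry $\ell_{j(i,u)}(r)+\log c_{iu}$ at $u\in P(i)$, and the entry $\ell_i(r)$ at $v(i)$. Let $N$ consist of the mechanisms of the steps, together with the driver if it lies in $S$.

Consider three conditions.

**(C1)** If $v(i)=v(j)$, then $m(i)=m(j)$ and $\delta_i(r)-\delta_j(r)$ is a constant vector for every $r$.

Under (C1), write $\delta_m(r)$ for $\delta_i(r)$, where $i$ is any step with mechanism $m$.

**(C2)** For every district $D$ of $N$ and every $r$, there is $w=w^D(r)\in\mathbb R^V$ such that $\delta_m(r)-w_m$ is a constant vector for each mechanism $m\in D$.

**(C3)** For every district $D$ of $N$, there is $s\in S$ such that $D\subset M_s$ and $D$ has no knot in $M_s$.

Condition (C1) says that no node is evaluated at two non-proportional inputs. Condition (C2) says that, after each is rescaled, the mechanisms of a district could have been operating in a single event. Condition (C3) says that some shock reveals their joint behavior.

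**Theorem 3.4.** *A query is identified if and only if each of its experiments satisfies (C1), (C2) and (C3). In that case $\log Z_i=\log Z_0+\ell_i(R)$ in each experiment, where $(\log Z_0,R)$ has density*
$$\alpha e^{-\alpha z}\prod_{D\text{ district of }N}q_D\big(w^D(r)\big). \tag{3}$$
*Each $q_D$ is computed from $\Lambda$ by applying Proposition 3.2 along Algorithm 1. The conditions can be checked with polynomially many arithmetic operations in the sizes of the diagram and the query.*

The idea behind necessity is as follows. The ties in a knot form cycles, and around a cycle the log-ratios sum to zero. We let each mechanism carry a weak oscillation in its own log-ratio, with a phase randomized by the confounders. In every observed event the phases add up to zero, and the oscillations exactly cancel a perturbation placed on $D$. The experiment destroys this cancellation.

### 3.3. Consequences

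For atomic interventions the criterion is purely graphical and does not depend on the levels.

**Corollary 3.5.** Let $I\subset V$, $\boldsymbol\xi\in(0,\infty)^I$ and $O\subset\mathrm{De}(I)\setminus I$. Let $N$ consist of the mechanisms $(v,\mathrm{pa}(v)\cap\mathrm{De}(I))$, where $v\in\mathrm{De}(I)\setminus I$ lies in $O$ or has a directed path to $O$ avoiding $I$. The law of $\mathbf Y_O$ under $\mathrm{do}(\mathbf Y_I=\boldsymbol\xi)$ is identified if and only if $N$ satisfies (C3).

The next result describes what can be learned when all mechanisms may be confounded.

**Corollary 3.6.** Suppose the shocks are as in (1), one for each node, and $\mathcal B=\{\mathcal M\}$. For $x\in V$ and $c\in(0,\infty)\setminus\{1\}$, the following are equivalent.

(a) The exponent measure of $\mathbf Y^{x,c}$ is identified.

(b) The joint law of $(\mathbf Y,\mathbf Y^{x,c})$ is identified.

(c) Every directed path in $V$ from an ancestor of $x$ to a descendant of $x$ passes through $x$.

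These statements hold for all $x$ if and only if any two nodes are joined by at most one directed path.

**Remark 2 (Ordinary SCMs).** Take a single shock that belongs to no set of $\mathcal B$ and has the entry node $o$ as its only child. The ratios $Y_v/Y_o$ then form an ordinary SCM. Its equation for $v$ is unrestricted if $o\in\mathrm{pa}(v)$, and homogeneous otherwise. Theorem 3.4 thus also solves the identification problem, under Assumption 1, for ordinary SCMs in which prescribed equations have constant returns to scale.

If $o$ is a parent of every other node, a mechanism is loose in $C$ exactly when its head has no child among the heads in $C$. Knots are then hedges, and (C3) is the criterion of [21, 11].

### 3.4. Examples

**Example 1 (A confounded edge).** Take the diamond $1\to2\to4$, $1\to3\to4$, with a single shock whose only child is node 1. Write $m_2,m_3,m_4$ for the mechanisms it activates, and let $\mathcal B=\{\{m_2,m_4\}\}$. We ask for the law of $Y_4$ under $\mathrm{do}(Y_2=\xi_2,Y_3=\xi_3)$.

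The confounded edge $2\to4$ is a hedge, so the do-calculus gives no formula. However, $m_2$ is loose in $\{m_2,m_4\}$, and the query is identified. With $\mathsf P_1=\Lambda(\cdot\mid y_1>1)$, the interventional law of $Y_4/\xi_2$ is
$$\int\mathsf P_1\Big(\frac{y_4}{y_2}\in\cdot\ \Big|\ \frac{y_2}{y_1}=a,\ \frac{y_3}{y_2}=\frac{\xi_3}{\xi_2}\Big)\ \mathsf P_1\Big(\frac{y_2}{y_1}\in da\Big).$$
The ratio $Y_2/Y_1$ acts as a control variable in the sense of [12].

If $m_3$ also shares a randomizer with $m_2$ or $m_4$, then $\{m_2,m_3,m_4\}$ is a knot for $\{m_4\}$, and no formula exists.

**Example 2 (A hidden heavy-tailed confounder).** Take $1\to2\to3$, a shock $s_1$ at node 1, and a shock $s$ that hits both 2 and 3. Let $s$ and all mechanisms share one randomizer.

The query $\mathrm{do}(Y_2=\xi)$ on $Y_3$ is identified through $s_1$. The variable $Y_3/\xi$ has the law of $y_3/y_2$ under $\Lambda(\cdot\mid y_1>1)$, so node 1 is an instrument that gives exact nonparametric identification.

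For $c\in(0,1)$, the exponent measure of $\mathbf Y^{2,c}$ is not identified. The mechanism $(3,\{2,s\})$ is only ever observed with equal inputs, so (C2) fails.

## 4. Summary

We have characterized the interventional and counterfactual laws that an exponent measure determines in a confounded eSCM. Two operations suffice: the classical factorization over districts and the rescaling rule (2). When the criterion fails, two explicit models have the same exponent measure and disagree on the query.

The theorem treats the diagram as all that is known. Three problems lie outside it: i) finding the criterion when $h_v$ is also assumed continuous across faces; ii) exploiting a known graph among the hidden variables; and iii) estimating (3) from samples in the domain of attraction. In the first two settings our conditions remain sufficient, but further queries may become identified.

## Appendix: Proofs

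### A.1. Proof of Proposition 2.3

On $\{\eta_s>0\}$ the positive nodes of $V$ are exactly those of $A_s$, by induction along the DAG. The sets $A_s$ are distinct, so the faces are disjoint.

Given $U$, the variable $\log Y_{o(s)}=\log a_s(U)+\log\eta_s$ has density $\alpha k_se^{-\alpha z}$. The other nodes of $A_s$ are generated in topological order from independent randomizers, with conditional densities $k_m$. Multiplying these densities and integrating over $U$ gives the stated density.

The $k_m$ are bounded and $\mathsf Ek_s\le\Lambda(y_{o(s)}>1)<\infty$. Hence $Q_C$ is finite and, by dominated convergence, continuous. It is positive because its factors are. It factorizes because different districts of $C$ use disjoint collections of the $U_B$. ∎

### A.2. Proof of Proposition 3.2

(b) The vector $t$ is constant on $F_{m'}$ for every other mechanism $m'\in C$. So $k_{m'}((w+at)_{m'}\mid U)$ does not depend on $a$. Since $m$ is loose, $t$ vanishes on $P$, while $t_v=1$. Thus $\int k_m((w+at)_m\mid U)\,da=1$, and Tonelli's theorem gives (2).

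(a) List $C$ with the shock first, if it is present, and then the mechanisms in a topological order of their heads. Let $C_j$ consist of the first $j$ elements.

If the $j$th element is a mechanism, its head differs from $o(s)$ and lies in no $F_m$ with $m\in C_{j-1}$. It is therefore loose in $C_j$. By (b), $q_C$ determines every $q_{C_j}$, where $q_\emptyset=1$.

If the $j$th element lies in the district $D$, independence of the districts gives
$$q_{C_j}/q_{C_{j-1}}=q_{D\cap C_j}/q_{D\cap C_{j-1}}.$$
The product of these ratios over all such $j$ is $q_D$. ∎

### A.3. Proof of Theorem 3.4: sufficiency

The *residual* $R_i$ of step $i$ is $\log Z_i$ minus the average of the logarithms of its inputs. By homogeneity, it depends only on the mechanism, on $U$ and $\theta_{v(i)}$, and on the log inputs modulo constant vectors. In particular, the residuals do not involve $\eta_\sigma$.

Assume (C1). We claim that all steps with head $v$ have the same residual $R_v$, and that $\log Z_i=\log Z_0+\ell_i(R)$.

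Argue by induction along a topological order of the heads. The inputs of a step $i$ with head $v$ come from $Z_0$ or from steps whose heads are parents of $v$. Its log inputs are therefore $\log Z_0$ plus the $P(i)$-entries of $\delta_i(R)$, which involve only earlier residuals. By (C1), two such steps use the same mechanism, and their log inputs differ by a constant vector. So their residuals agree, and the claim follows.

Given $U$ and the earlier residuals, $R_v$ has density $r_v\mapsto k_m(\delta_m(r)\mid U)$, because $\theta_v$ is independent of them. As in Section A.1, it follows that in every model
$$(\log Z_0,R)\ \text{ has density }\ \alpha e^{-\alpha z}Q_N(\delta(r)). \tag{4}$$

The function $Q_N$ factorizes over districts, and (C2) gives $Q_D(\delta(r))=q_D(w^D(r))$. This proves (3). By (C3), Algorithm 1 leads from some $M_s$ to $D$. Propositions 2.3 and 3.2 then express $q_D$ through $\Lambda$.

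Conditions (C1) and (C2) ask that an affine function of $r$ take values in a given linear subspace. This can be checked by linear algebra at $r=0$ and at the unit vectors. For each pair $(D,s)$, Algorithm 1 makes at most $|V|$ deletions and needs only connectivity tests. ∎

### A.4. Proof of Theorem 3.4: necessity of (C1)

We first define a functional of the query that is used throughout the proof of necessity. Fix an experiment $\mathcal E$ that violates one of the conditions, and let $O$ be the set of nonzero coordinates of its outcome. Let $T$ be the mass that the query gives to
$$\Big\{y:\ y_j>0\iff j\in O,\quad \prod_{j\in O}y_j>1\Big\}.$$

Only experiments whose outcome has support $O$ contribute to $T$. In such an experiment, the geometric mean of the nonzero coordinates is $Z_0G$. Here $\log G$ is an affine function of the residuals that does not depend on the model. Its slopes are positive, because every step feeds the outcome. Since $\mu(Z_0G>1)=\mathsf E[k_\sigma G^\alpha]$, the contribution to $T$ is
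$$c\,\mathsf E\Big[k_\sigma\exp\Big(\sum_i\tau_iR_i\Big)\Big], \tag{5}$$
where $c>0$ and $\tau_i>0$ do not depend on the model. For a head $v$, put $\tau_v=\sum_{i:v(i)=v}\tau_i$.

Let $\varphi$ be a bounded, continuous, positive density with all exponential moments. The *base model* for $\varphi$ has $a_s=1$ and
$$\log h_{(v,P)}(e^x,U,\theta_v)=\bar x+\epsilon_v.$$
Here $\bar x$ is the average of the entries of $x$, and $\epsilon_v$ is a function of $\theta_v$ with density $\varphi$. In the base model $T$ is finite.

Suppose steps $i,j$ of $\mathcal E$ with common head $v$ violate (C1). Take $\varphi$ standard normal. For each mechanism $m$ with head $v$, we choose an affine function $\gamma_m$ of the log input that is invariant under adding constant vectors. The choice is made so that, in the base model, the values at steps $i$ and $j$ almost surely differ modulo $2\pi$.

- If $m(i)\ne m(j)$, take $\gamma_{m(i)}=1$ and let the others vanish.
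- If $m(i)=m(j)$, there are inputs $u,u'$ such that $x_u-x_{u'}$ is a different affine function of $r$ at the two steps. Take $\gamma_{m(i)}=b(x_u-x_{u'})$ and let the others vanish. If the two functions differ by a constant, choose $b$ so that $b$ times this constant is not in $2\pi\mathbb Z$. Otherwise take $b=1$.

Generate independent standard normal variables $G_1,G_2$ from $\theta_v$. Define a second model by replacing $\epsilon_v$ with
$$G_1\cos\gamma_m(x)+G_2\sin\gamma_m(x).$$
The densities $k_m$ are unchanged, and hence so is $\Lambda$.

Take any experiment that has steps with head $v$, and condition on $(\theta_u)_{u\ne v}$. This fixes the inputs of those steps, and each of their residuals is standard normal. By convexity,
$$\exp\Big(\sum_{l:v(l)=v}\tau_lR_l\Big)\le\sum_{l:v(l)=v}\frac{\tau_l}{\tau_v}e^{\tau_vR_l},$$
with equality only if these residuals coincide. The right side has conditional mean $\mathsf Ee^{\tau_v\epsilon_v}$, which is the corresponding factor in the base model. The residuals at all other heads are unchanged.

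So no contribution (5) increases. The contribution of $\mathcal E$ strictly decreases, because $R_i\ne R_j$ almost surely. The two models give different values of $T$, and the query is not identified. ∎

### A.5. Proof of Theorem 3.4: necessity of (C2) and (C3)

We may now assume that every experiment of the query satisfies (C1). Let $\mathcal E$ have the set $N$, and let a district $D$ of $N$ violate (C2) or (C3).

A *relation* on $C\subset S\cup\mathcal M$ is a family $n=(n_m)$ of vectors $n_m\in\mathbb Z^{F_m}$, indexed by the mechanisms in $C$, with two properties. Each $n_m$ has entries summing to zero, and
$$n\cdot\delta:=\sum_m\langle n_m,\delta_m\rangle$$
vanishes whenever $\delta_m=w_m$ for a common $w\in\mathbb R^V$.

**Lemma A.1.** There are $L>0$ and finitely many pairs $(C^j,n^j)$, possibly none, where $C^j\supset D$ is connected and $n^j$ is a relation on $C^j$, such that:

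(i) if $D\subset M_s$, then $C^j\subset M_s$ for some $j$;

(ii) for each mechanism $m=(v,P)\notin D$, no nontrivial combination with coefficients in $\{-1,0,1\}$ of the numbers $n^j_m(v)$, over the $j$ with $m\in C^j$, is zero;

(iii) in each experiment whose set contains $C^j$, the affine function $r\mapsto n^j\cdot\delta(r)$ has integer slopes;

(iv) if $C^j\subset N$, then in $\mathcal E$ we have $n^j\cdot\delta(r)\notin L\mathbb Z$ for almost every $r$.

*Proof.* The slopes of all the $\delta_m(r)$ are rational. So (iii) can always be achieved by multiplying the relations by a positive integer.

Suppose (C2) fails. The families $(w_m+c_m\mathbf 1)_m$, with $m$ ranging over the mechanisms in $D$, form a linear subspace defined over $\mathbb Q$. Its orthogonal complement is spanned by the relations on $D$. Some $\delta(r)$ lies outside the subspace, so there is a relation $n$ on $D$ with $n\cdot\delta(r)\not\equiv0$.

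Take the single pair $(D,n)$, scaled to satisfy (iii). Properties (i) and (ii) are immediate. If $n\cdot\delta(r)$ depends on $r$, any $L$ satisfies (iv). Otherwise it is a nonzero constant, and we choose $L$ larger than its absolute value.

Suppose instead that (C3) fails. For each $s$ with $D\subset M_s$, choose a knot for $D$ in $M_s$, and call these knots $C^j$. This gives (i). Each $C^j$ is connected and strictly contains the district $D$ of $N$. Hence $C^j\not\subset N$, and (iv) holds for any $L$.

Let $m=(v,P)\in C^j\setminus D$. Since $m$ is tied, there is a chain $v=x_0,x_1,\dots,x_l$ that ends in $P$ and whose links come from $C^j\setminus\{m\}$. Consider the identity
$$(w_v-w_{x_l})+\sum_{i=1}^l(w_{x_i}-w_{x_{i-1}})=0.$$
Assign the first difference to $m$, and each other difference to the mechanism providing that link. This gives a relation on $C^j$ with $n_m(v)=1$.

A generic integer combination $n^j$ of these relations has $n^j_m(v)\ne0$ for all mechanisms $m=(v,P)\in C^j\setminus D$. Multiply $n^1,n^2,\dots$ successively by large integers, chosen so that (iii) holds and each such $|n^j_m(v)|$ exceeds the sum of the absolute values of its predecessors. This gives (ii). ∎

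Write $\operatorname{cs}(x)=\cos(2\pi x/L)$. Let $\varphi$ be the density of the sum of a standard normal variable and an independent uniform variable on $[0,L]$. Then
$$\int\varphi(x)e^{2\pi\mathrm ikx/L}\,dx=0,\qquad k\in\mathbb Z\setminus\{0\}. \tag{6}$$

Put $\beta(x)=\min\{\varphi(x),\varphi(x+L)\}$ and $\chi(x)=\beta(x-L)-\beta(x)$. Then $\beta>0$ and $|\chi|\le\varphi$. For bounded $L$-periodic $g$ and $\tau\ge0$, a change of variable gives
$$\int\chi(x)e^{\tau x}g(x)\,dx=(e^{\tau L}-1)\int\beta(x)e^{\tau x}g(x)\,dx. \tag{7}$$

For $m=(v,P)$, let $\rho_m$ be the $v$-entry of $\delta_m$ minus the average of its $P$-entries. Put $\psi_m=\chi(\rho_m)/\varphi(\rho_m)$. For a shock put $\psi_s=1$.

**Lemma A.2.** For some $\varepsilon>0$ there is a model such that, for every $C\subset S\cup\mathcal M$ with at most one shock,
$$Q_C(\delta)=\prod_{m\in C\cap\mathcal M}\varphi(\rho_m)\cdot\Big[1+\mathbf 1_{\{D\subset C\}}\,\varepsilon^{|D|}\,\Gamma_C(\delta)\prod_{m\in D}\psi_m\Big], \tag{8}$$
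where
$$\Gamma_C(\delta)=\prod_{j:\,C^j\subset C}\big(1-\operatorname{cs}(n^j\cdot\delta)\big).$$

*Proof.* *The confounders.* Choose a spanning tree of $D$ and an oriented spanning tree of each $C^j$. Attach a symmetric random sign to each edge of the first tree, and a uniform variable on $[0,L)$ to each edge of the other trees, all independent.

The two ends of an edge lie in a common set $B\in\mathcal B$, and we generate the variable of that edge from $U_B$. This is possible because one uniform variable can be split into finitely many independent ones.

For $m\in D$, let $\pi_m$ be the product of the signs on the edges at $m$. For $m\in C^j$, let $\Omega^j_m$ be $\langle n^j_m,\delta_m\rangle$, plus the variables on the edges of the $j$th tree leaving $m$, minus those on the edges entering $m$. For a shock the inner product is omitted.

Every nonempty proper subset of the vertices of a tree contains exactly one end of some edge. Averaging over the variable on that edge gives
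$$\mathsf E\prod_{m\in E}\pi_m=0\quad(\emptyset\ne E\subsetneq D),\qquad \mathsf E\prod_{m\in E}\operatorname{cs}(\Omega^j_m)=0\quad(\emptyset\ne E\subsetneq C^j). \tag{9}$$
For the full sets,
$$\prod_{m\in D}\pi_m=1,\qquad \mathsf E\prod_{m\in C^j}\operatorname{cs}(\Omega^j_m)=2^{1-|C^j|}\operatorname{cs}(n^j\cdot\delta). \tag{10}$$
To see the last identity, expand each cosine into two exponentials. A term has nonzero mean only if the two ends of every edge receive the same sign. Exactly two terms have this property.

*The mechanisms.* For each $j$, choose real numbers $\kappa^j_m$, $m\in D$, with
$$2^{-|C^j\setminus D|}\,2^{1-|C^j|}\prod_{m\in D}\kappa^j_m=-1.$$
For $m\in S\cup\mathcal M$, define
$$K_m=\begin{cases}\displaystyle\prod_{j:\,m\in C^j}\Big(1+\tfrac12\operatorname{cs}(\Omega^j_m)\Big),&m\notin D,\\[3mm] \displaystyle1+\varepsilon\,\psi_m\pi_m\prod_j\big(1+\kappa^j_m\operatorname{cs}(\Omega^j_m)\big),&m\in D.\end{cases}$$
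For small $\varepsilon$, all the $K_m$ lie between two positive constants. Each $K_m$ is continuous in $\delta_m$, is invariant under adding constant vectors, and uses only the $U_B$ with $m\in B$.

Set $a_s=K_s^{1/\alpha}$ for shocks and $k_m=\varphi(\rho_m)K_m$ for mechanisms. We check that $k_m$ is a probability density in the head coordinate.

- If $m=(v,P)\notin D$, then $K_m$ is a trigonometric polynomial in this coordinate. Its frequencies, in units of $2\pi/L$, are the $\{-1,0,1\}$-combinations of the $n^j_m(v)$. By (ii) and (6), only the term $1$ contributes to the integral.
- If $m\in D$, the product over $j$ is $L$-periodic in the head coordinate. By (7) with $\tau=0$, the perturbation integrates to zero.

Define $\log h_m$ as the quantile function of this density, evaluated at $\theta_v$. Invariance under constant vectors makes $h_m$ homogeneous. Assumption 1 holds, and $\Lambda(y_v>1)<\infty$ by comparison with the base model.

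*The formula.* Expand $\prod_{m\in C}K_m$ according to the set $E\subset C\cap D$ of factors from which the $\varepsilon$-term is taken. By the first identity in (9), only $E=\emptyset$ and $E=D$ contribute.

For $E=\emptyset$, every nonempty product of cosines from the $j$th tree omits $D$, so it has mean zero by (9). The trees are independent, and this term equals $1$.

The term $E=D$ occurs only if $D\subset C$. By (9), (10) and the choice of the $\kappa^j_m$, the $j$th tree then contributes the factor $1-\mathbf 1_{\{C^j\subset C\}}\operatorname{cs}(n^j\cdot\delta)$. This proves (8). ∎

We now compare this model with the base model for $\varphi$.

*The exponent measures agree.* Take $C=M_s$ and $\delta_m=w_m$ in (8). If $D\not\subset M_s$, the bracket equals $1$. If $D\subset M_s$, then (i) gives some $C^j\subset M_s$. Since $n^j$ is a relation, $n^j\cdot\delta=0$, so $\Gamma_{M_s}(\delta)=0$ and the bracket again equals $1$. By Proposition 2.3, the two models have the same $\Lambda$.

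*The queries differ.* Consider an experiment that contributes to $T$, with set $N'$. We have $\rho_m=r_v$ at $\delta_m=\delta_m(r)$, where $v$ is the head of $m$. By (4), (5) and (8), its contribution is unchanged if $D\not\subset N'$.

If $D\subset N'$, let $H$ be the set of heads in $D$. The contribution then changes by
$$c\,\varepsilon^{|D|}\int e^{\sum_v\tau_vr_v}\,\Gamma_{N'}(\delta(r))\prod_{v\in H}\chi(r_v)\prod_{v\notin H}\varphi(r_v)\,dr,$$
where $v$ ranges over the heads of the experiment. By (iii), $\Gamma_{N'}(\delta(r))$ is $L$-periodic in each $r_v$. Applying (7) to each $v\in H$ turns the change into
$$c\,\varepsilon^{|D|}\prod_{v\in H}(e^{\tau_vL}-1)\int e^{\sum_v\tau_vr_v}\,\Gamma_{N'}(\delta(r))\prod_{v\in H}\beta(r_v)\prod_{v\notin H}\varphi(r_v)\,dr.$$

This is nonnegative because $\Gamma_{N'}\ge0$. For $\mathcal E$ it is strictly positive, because $\Gamma_N(\delta(r))>0$ almost everywhere by (iv). So $T$ is strictly larger than in the base model, and the query is not identified. This completes the proof of Theorem 3.4. ∎

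### A.6. Proofs of Corollaries 3.5 and 3.6

*Corollary 3.5.* The experiment has one step per head, so (C1) holds. None of its inputs is a shock. Hence (C2) holds with $w_x=\log\xi_x$ for $x\in I$ and $w_{v(i)}=\ell_i(r)$. Theorem 3.4 leaves only (C3). ∎

*Corollary 3.6.* Statement (c) is equivalent to the following:

> For each $u\in\mathrm{an}(x)\cap V$, no node of $\mathrm{de}(x)$ has a parent in $\mathrm{De}(u)\setminus\mathrm{De}(x)$.

Indeed, such a parent yields a path that avoids $x$. Conversely, on a path that avoids $x$, the first node in $\mathrm{de}(x)$ has such a parent.

Assume (c). By homogeneity and induction, $\mathbf Y^{x,c}$ is obtained from $\mathbf Y$ by multiplying $\mathbf Y_{\mathrm{De}(x)}$ by $c$ on $\{Y_x>0\}$ and changing nothing otherwise. This gives (b), and (b) implies (a) by taking a marginal.

Assume (a), and consider the experiment driven by the shock of a node $u\in\mathrm{an}(x)\cap V$. Its mechanisms form one district, so (C2) provides a single vector $w$ for all of them. Fix $r$, and put $z_u=0$ and $z_{v(i)}=\ell_i(r)$. On $\mathrm{De}(u)$ define $t=(w-z)/\log c$, shifting $w$ so that $t_u=0$.

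Let $e_x$ be the unit vector at $x$. For $m=(v,P)$, condition (C2) says that $t$ is constant on $F_m$ if $x\notin P$, and that $t-e_x$ is constant on $F_m$ if $x\in P$. By induction, $t=0$ on $\mathrm{De}(u)\setminus\mathrm{de}(x)$, and in particular $t_x=0$. A second induction shows that $t=-1$ at each $v\in\mathrm{de}(x)$ and at each of its parents in $\mathrm{De}(u)\setminus\{x\}$. No such parent can therefore lie outside $\mathrm{De}(x)$, which proves (c).

If directed paths are unique, (c) holds for every $x$. Otherwise there are a node $u$ and a node $v$ with two distinct parents $p,p'\in\mathrm{De}(u)$. Label them so that $p'\notin\mathrm{De}(p)$. Then $u\in\mathrm{an}(p)$, and a path from $u$ through $p'$ to $v$ avoids $p$. So (c) fails for $x=p$. ∎
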